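# Multiparameter universality of planar Ising ferromagnets with free and fixed boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove multiparameter universality of the finite-size free energy for all Ising ferromagnets on doubly periodic planar lattices, above, at and below $T_c$. The unit cell and the couplings are arbitrary. We treat films and cylinders with free, fixed, opposing and mixed boundary conditions (BC), for every lattice direction of the surfaces and arbitrary periodic planar ferromagnetic surface layers, as well as parallelograms with periodic BC. Neither two-scale-factor universality nor the existence of principal axes is assumed. We prove that the bulk correlation length becomes elliptic near $T_c$, with amplitude ratio 2 in every direction. All nonuniversal parameters are given by second derivatives of one finite determinant.

## I. Introduction

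Near its critical point, a weakly anisotropic system is expected to behave as an isotropic one seen through a linear change of coordinates. Dohm [1,2] formulated this as multiparameter universality: the isotropic scaling functions survive, but their arguments contain a nonuniversal anisotropy matrix $\bar{\mathbf A}$. For the two-dimensional Ising class this yields the excess free energy with periodic BC [1,3].

For spin models, the derivation in Ref. [1] has three inputs:

1. Principal axes and principal correlation lengths exist.
2. The ratio $\xi_{0+}/\xi_{0-}$ has its isotropic value along each axis.
3. The sheared model obeys the Privman–Fisher hypothesis [4].

The dependence of $\bar{\mathbf A}$ on the couplings is left undetermined in general. The verification of multiparameter universality for realistic BC is posed as an open problem.

Exact scaling functions are known for particular lattices. The square lattice has been solved on the torus [5], the strip [6] and the cylinder, including unequal couplings and surface fields [7]. The anisotropic triangular strip with free BC was solved at $T_c$ by Indekeu, Nightingale and Wang [8] and near $T_c$ by Kastening [9]. Kastening conjectured that his result is universal and predicted its analogs for fixed BC.

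For general periodic planar lattices, $T_c$ is known [10,11]. At $T_c$, so are the finite-size corrections on the torus and the Klein bottle [12,13] and the scaling limits of interfaces and spin correlations [14]. Near-critical universality of spin correlations has been proved for the special class of $Z$-invariant isoradial models [15]. Weak nonplanar perturbations of the square lattice have been treated at criticality [16]. We know of no derivation of the Casimir scaling functions for a general unit cell or a general surface.

Here we give such a derivation for all periodic planar ferromagnets, without any of the three inputs. It proves Kastening's conjecture for this class. The main difficulty is that the surface amplitudes cannot be calculated for a general surface. We show that analyticity, duality and the positivity of Boltzmann weights determine their scaling limit.

Section II defines the models and Sec. III states the results. Section IV analyzes the surface amplitudes. Sections V and VI complete the proofs for bulk and confined systems.

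## II. Planar Ising models with lattice anisotropy

### A. Lattices and surfaces

Let $\mathcal G$ be a locally finite graph drawn in the plane without crossings, whose faces are bounded topological discs. The Hamiltonian is

$$
\mathcal H=-\sum_e J_e\sigma_e,\qquad \sigma_e=\sigma_i\sigma_j\ \text{ for } e=ij,\qquad J_e>0. \tag{2.1}
$$

The graph and the couplings are invariant under a two-dimensional lattice of translations. We set $t=(T-T_c)/T_c$. With $G(i,j)=\langle\sigma_i\sigma_j\rangle-\langle\sigma_i\rangle\langle\sigma_j\rangle$ in the plus state, the decay rate along a lattice vector $\mathbf a$ is

$$
\kappa(\mathbf a)=-\lim_{n\to\infty}n^{-1}\ln G(o,o+n\mathbf a). \tag{2.2}
$$

Let $\mathbf a_1,\mathbf a_2$ be any basis of the translation lattice. A *film* consists of two surface layers and the part of $\mathcal G$ between two lines parallel to $\mathbf a_1$ that differ by $N\mathbf a_2$. A surface layer is any $\mathbf a_1$-periodic planar graph of finite depth, independent of $N$, in which the cut edges end. Its couplings, and those of the cut edges, are arbitrary positive numbers. We require the film to be connected.

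A surface is *free* ($0$) if all its spins are summed over. It is *fixed* ($\pm$) if it is bounded on the outside by a simple periodic path of spins frozen to $\pm1$. This includes surface fields of any fixed nonzero strength.

Identifying points that differ by $M\mathbf a_1$ gives a cylinder with

$$
L_\parallel=M|\mathbf a_1|,\qquad L_\perp=N\,\mathbf n\cdot\mathbf a_2>0,
$$

where $\mathbf n$ is the unit normal of the surfaces. We also consider the torus with periods $\mathbf L_1=M\mathbf a_1$ and $\mathbf L_2=M'\mathbf a_1+N\mathbf a_2$. The excess free energies are

$$
\mathcal F^{\rm ex}=-\ln Z-M(Nf_b+f_s),\qquad f^{\rm ex}=\lim_{M\to\infty}\mathcal F^{\rm ex}/L_\parallel . \tag{2.3}
$$

Here $f_b$ is the exact bulk free energy per cell. The surface term $f_s$ is fixed by requiring $f^{\rm ex}\to0$ as $N\to\infty$ at fixed $t$. For $+-$ BC we subtract the $f_s$ of $++$ BC, and for the torus $f_s=0$.

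### B. The Kac–Ward determinant

Consider a finite graph on a flat torus with weights $x_e=\tanh\beta J_e$. For oriented edges, put

$$
T_{ee'}=x_e\,z^{n_1(e)}w^{n_2(e)}e^{i\vartheta(e,e')/2}
$$

if $e'$ continues $e$ without backtracking, and $T_{ee'}=0$ otherwise. Here $\vartheta$ is the turning angle, and $n_1,n_2$ count signed crossings of the cell boundaries. Define $P(z,w)=\det(1-T)$. Edges may be subdivided, since only the product of the weights of the pieces matters.

Let $S_{ab}$ be the sum of $\prod_e x_e$ over even subgraphs with winding numbers $(a,b)$ modulo 2. We use the following results from Ref. [10]. Property (K4) rests on Ref. [17]. For the Hessian in (K3) see Refs. [11,17] and Sec. 1.3 of Ref. [13].

**(K1)** $P$ has real coefficients and $P(z,w)=P(z^{-1},w^{-1})$. For the cover with periods $\mathbf L_1,\mathbf L_2$, the determinant at $(\theta,\theta')$ is the product of $P(z,w)$ over $z^M=\theta$, $z^{M'}w^N=\theta'$.

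**(K2)** For $\theta,\theta'=\pm1$ one has $P(\theta,\theta')=Q_{\theta\theta'}^2$, where

$$
\begin{aligned}
Q_{++}&=S_{00}-S_{10}-S_{01}-S_{11}, & Q_{+-}&=S_{00}-S_{10}+S_{01}+S_{11},\\
Q_{-+}&=S_{00}+S_{10}-S_{01}+S_{11}, & Q_{--}&=S_{00}+S_{10}+S_{01}-S_{11}.
\end{aligned}\tag{2.4}
$$

The remaining properties require $0<x_e<1$ and faces that are discs.

**(K3)** $Q_{++}$ has the sign of $t$. On $|z|=|w|=1$ one has $P>0$ except at $z=w=1$, $t=0$. There the Hessian of $P(e^{ik_1},e^{ik_2})$ is positive definite.

**(K4)** $P$ has at most two zeros on each torus $|z|=r_1$, $|w|=r_2$.

**(K5)** For the dual graph with weights $x_e^*=(1-x_e)/(1+x_e)$, one has $P^*=\gamma P$ and $Q^*_{++}=-\gamma^{1/2}Q_{++}$. Here $\gamma=2^{|V|-|V^*|}\prod_e(1+x_e^*)/(1+x_e)$, and $V,V^*$ are the vertex sets.

Reversing the couplings across a seam defines a twisted model, with signs $\eta_e=\pm1$. Its high-temperature expansion is a signed sum of the $S_{ab}$ and equals

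$$
2^{-|V|}\sum_\sigma\prod_e(1+\eta_ex_e\sigma_e)>0. \tag{2.5}
$$

Adding two such sums shows that $S_{00}>S_{10},S_{01},S_{11}$. Hence $Q_{+-},Q_{-+},Q_{--}>0$.

### C. The anisotropy matrix

We first show that $Q_{++}$ has a simple zero at $t=0$. With $S=\sum_{ab} S_{ab}$ we have

$$
2Q_{++}/S=-1+\sum_\eta Z^\eta/Z,
$$

where the sum runs over the three nontrivial twists. Ginibre's duplication of variables [18] gives

$$
\frac{\partial}{\partial(\beta J_e)}\ln\frac{Z}{Z^\eta}
=\frac1{ZZ^\eta}\sum_{\sigma'}(1-\eta_e\sigma'_e)\sum_\sigma\sigma_e\,
e^{\beta\sum_fJ_f(1+\eta_f\sigma'_f)\sigma_f}. \tag{2.6}
$$

The contribution of each $\sigma'$ is nonnegative by Griffiths' first inequality. Choose $\sigma'$ with $\eta_f\sigma'_f=1$ on a spanning tree. The twist is nontrivial, so some edge has $\eta_e\sigma'_e=-1$, and its contribution is strictly positive. Thus $Q_{++}=Q_1t+O(t^2)$ with $Q_1>0$.

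Regard $P$ as a function of a wave vector $\mathbf q$ through $k_i=\mathbf q\cdot\mathbf a_i$, and define

$$
\Xi_{\alpha\beta}=\left.\frac{\partial^2P/\partial q_\alpha\partial q_\beta}{\partial^2P/\partial t^2}\right|_{\mathbf q=0,\,t=0},\qquad
\bar\xi_0=(\det\boldsymbol\Xi)^{1/4},\qquad
\bar{\mathbf A}=\boldsymbol\Xi/\bar\xi_0^{\,2}. \tag{2.7}
$$

The matrix $\boldsymbol\Xi$ is positive definite and does not depend on the basis. Writing $\boldsymbol\Xi=\sum_{ij} H_{ij}\mathbf a_i\mathbf a_j^{\sf T}$, we have

$$
P=Q_1^2\Big(t^2+\sum_{ij}H_{ij}k_ik_j\Big)+\text{higher orders}. \tag{2.8}
$$

## III. Isotropic scaling functions and their anisotropic extension

### A. Scaling functions

The functions in this subsection are those of the square lattice [5–7], written in a form suited to our proof.

For films, let $R=(\tilde x^2+y^2)^{1/2}$ and $\Delta(\tilde x,y)=\cosh R+\tilde x\sinh R/R$. Let $\varepsilon(\tilde x)$ be the smallest positive solution of $\Delta(\tilde x,i\varepsilon)=0$. Define

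$$
\begin{aligned}
\Theta^{00}(\tilde x)=\Theta^{++}(-\tilde x)&=-\int_0^\infty\frac{dy}{2\pi}\ln\Big(1+\frac{R-\tilde x}{R+\tilde x}e^{-2R}\Big),\\
\Theta^{+0}(\tilde x)&=-\int_0^\infty\frac{dy}{2\pi}\ln\big(1-e^{-2R}\big),\\
\Theta^{+-}(\tilde x)&=\Theta^{++}(\tilde x)+\varepsilon(-\tilde x).
\end{aligned}\tag{3.1}
$$

For finite aspect ratio $\rho$, let $\Gamma_p=(\mu^2+p^2)^{1/2}$ and $\mathcal P_\theta=\{p\in\mathbb R:e^{ip}=\theta\}$. Write $\langle f\rangle_p$ for the mean of $f$ over $[p-\pi,p+\pi]$. Define

$$
\begin{aligned}
I_\theta&=\int_{-\infty}^\infty\frac{dp}{2\pi}\ln\big(1-\theta e^{-\Gamma_p}\big),\\
\ln W_\theta(\mu,\rho)&=\rho I_\theta+\frac12\sum_{p\in\mathcal P_\theta}\Big\{\ln\big[2e^{-\rho\Gamma_p}\Delta(\rho\mu,\rho p)\big]-\big\langle\ln(1+\mu/\Gamma)\big\rangle_p\Big\},\\
Y_{\theta\theta'}&=e^{\rho I_\theta}\prod_{p\in\mathcal P_\theta}\big|1-\theta'e^{-\rho\Gamma_p+i\tau_0p}\big|,
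\end{aligned}\tag{3.2}
$$

and

$$
\begin{aligned}
\mathcal Z^{00}&=W_-(\mu,\rho),\qquad
\mathcal Z^{+\pm}=\tfrac12\big[W_-(-\mu,\rho)\pm W_+(-\mu,\rho)\big],\\
\mathcal Z^{+0}&=\frac{e^{\rho I_-}}{(1+e^{-|\mu|})^{1/2}}\prod_{p\in\mathcal P_-,\,p>0}\big(1-e^{-2\rho\Gamma_p}\big),\\
\mathcal Z^{\rm per}&=\tfrac12\big[Y_{--}+Y_{-+}+Y_{+-}-\operatorname{sgn}(\mu)\,Y_{++}\big].
\end{aligned}\tag{3.3}
$$

### B. Statement of the results

The anisotropy enters only through the variables

$$
\tilde x=\frac{tL_\perp}{\bar\xi_0(\mathbf n\cdot\bar{\mathbf A}\mathbf n)^{1/2}},\quad
\rho=\frac{L_\perp/L_\parallel}{\mathbf n\cdot\bar{\mathbf A}\mathbf n},\quad
\mu=\frac{\tilde x}{\rho},\quad
\tau_0=\frac{\mathbf L_1\cdot\bar{\mathbf A}^{-1}\mathbf L_2}{\mathbf L_1\cdot\bar{\mathbf A}^{-1}\mathbf L_1}. \tag{3.4}
$$

**Theorem.** Fix any lattice, couplings, basis and surface layers as in Sec. II A.

*(a) Bulk.* For small $t\neq0$, $\kappa$ extends to a norm on the plane. As $t\to0^\pm$, the correlation lengths $\xi_\pm(\mathbf e)=1/\kappa(\mathbf e)$ satisfy, uniformly in the unit vector $\mathbf e$,

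$$
|t|\,\xi_+(\mathbf e)\to\frac{\bar\xi_0}{(\mathbf e\cdot\bar{\mathbf A}^{-1}\mathbf e)^{1/2}},\qquad
|t|\,\xi_-(\mathbf e)\to\frac{\bar\xi_0}{2(\mathbf e\cdot\bar{\mathbf A}^{-1}\mathbf e)^{1/2}}. \tag{3.5}
$$

*(b) Films.* Let $N\to\infty$ with $\tilde x$ tending to a finite limit. For $ab=00,++,+-,+0$, the excess free energy and the Casimir force $F_{\rm Cas}=-[f^{\rm ex}(N+1)-f^{\rm ex}(N)]/(\mathbf n\cdot\mathbf a_2)$ satisfy

$$
L_\perp f^{\rm ex}\to(\mathbf n\cdot\bar{\mathbf A}\mathbf n)\,\Theta^{ab}(\tilde x),\qquad
L_\perp^2F_{\rm Cas}\to(\mathbf n\cdot\bar{\mathbf A}\mathbf n)\Big(1-\tilde x\frac d{d\tilde x}\Big)\Theta^{ab}(\tilde x). \tag{3.6}
$$

*(c) Cylinders and tori.* Let $M,N\to\infty$ with $\tilde x,\rho,\tau_0$ tending to finite limits, that of $\rho$ being positive. For each of the five BC in (3.3),

$$
\mathcal F^{\rm ex}\to-\ln\mathcal Z. \tag{3.7}
$$

Thus the eigenvectors of (2.7) are the principal axes, and its eigenvalues are the squared principal amplitudes above $T_c$. No surface parameter survives other than the type of the BC.

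## IV. Universal structure of the film determinant

Let $D_N(z)$, with $z=e^{ik}$, be the Kac–Ward determinant of the cylinder with $M=1$. Frozen paths are given the weight $x_e=1$. The function $D_N$ is even in $k$.

Let $S_0$ and $S_1$ be the sums over even subgraphs with even and odd winding around the cylinder of circumference $M$. Properties (K1) and (K2) give

$$
S_0-\theta S_1=\Big[\prod_{z^M=\theta}D_N(z)\Big]^{1/2},\qquad\theta=\pm1. \tag{4.1}
$$

Below, $X\asymp Y$ means that $X/Y$ lies between two positive constants.

### A. Reduction to two modes

For real $k$, (K3) and the Fejér–Riesz factorization give

$$
P(e^{ik},w)=\lambda\prod_i(1-\alpha_i/w)(1-\bar\alpha_iw),\qquad\lambda>0,\quad|\alpha_i|\le1.
$$

Therefore

$$
\prod_{w^N=\zeta}P(e^{ik},w)=\lambda^N\prod_i(1-\alpha_i^N/\zeta)(1-\bar\alpha_i^N\zeta). \tag{4.2}
$$

All $|\alpha_i|$ are less than 1, except for a single root $\alpha_1=1$ at $k=t=0$.

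Near that point, Weierstrass preparation gives $P=U\,[(k_2-\varphi)^2+\omega^2]$ with $U>0$ analytic. The functions $\varphi$ and $\omega^2$ are analytic in $(k,t)$, and are respectively odd and even in $k$. For real $k$ we take $\omega\ge0$, so that $\alpha_1=e^{i\varphi-\omega}$. Define $m(t)=Q_{++}/\sqrt U$, with $U$ taken at $k=k_2=0$. Comparison with (2.8) yields

$$
\omega^2=m^2+h^2,\qquad m=\frac t{\sqrt{H_{22}}}+O(t^2),\qquad h\simeq ck,\qquad\varphi\simeq-\frac{H_{12}}{H_{22}}k. \tag{4.3}
$$

Here $c=\sqrt{\det H}/H_{22}$, the function $h$ is analytic, and $\simeq$ allows a factor $1+O(|t|+k^2)$.

We have $\mathbf n\cdot\boldsymbol\Xi\mathbf n=H_{22}(\mathbf n\cdot\mathbf a_2)^2$, $\det\boldsymbol\Xi=|\mathbf a_1|^2(\mathbf n\cdot\mathbf a_2)^2\det H$ and $\mathbf a_i\cdot\boldsymbol\Xi^{-1}\mathbf a_j=(H^{-1})_{ij}$. The variables (3.4) are therefore

$$
\tilde x=\frac{Nt}{\sqrt{H_{22}}},\qquad\rho=\frac{cN}M,\qquad\tau_0=\frac{M'-NH_{12}/H_{22}}M. \tag{4.4}
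$$

After long edges are subdivided, the Kac–Ward matrix is block tridiagonal in the layer index. Its bulk blocks $K_0,K_\pm$ need not be invertible, so we use a transfer operator on the Grassmann algebra of one layer:

$$
(\mathcal Tf)(\bar\psi',\psi')=\int d\bar\psi\,d\psi\;e^{-\bar\psi K_0\psi-\bar\psi K_+\psi'-\bar\psi'K_-\psi}f(\bar\psi,\psi).
$$

It conserves the charge $j=\deg_\psi-\deg_{\bar\psi}$. Let $\mathcal T_j$ be its restriction to charge $j$. Integrating layer by layer gives

$$
D_N=\langle\ell|\mathcal T_0^N|r\rangle. \tag{4.5}
$$

Each of the vectors $\ell,r$ depends on one surface only, and all entries are analytic in $(k,t)$. We may absorb a fixed number of layers into each surface. This shifts $N$ by a constant and does not affect the Theorem.

Closing $N$ bulk layers into a ring with twist $\zeta$ gives the supertrace $\sum_j(-\zeta)^j\operatorname{Tr}\mathcal T_j^N$, up to the convention $\zeta\leftrightarrow1/\zeta$. So $\operatorname{Tr}\mathcal T_0^N$ is the $\zeta^0$ coefficient of (4.2) for all large $N$. The nonzero eigenvalues of $\mathcal T_0$, with multiplicity, are thus the nonzero numbers

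$$
\lambda\prod_{i\in I}\alpha_i\prod_{i\in I'}\bar\alpha_i,\qquad|I|=|I'|.
$$

For real $(k,t)\neq(0,0)$, the eigenvalue $\lambda$ is simple and dominant. If $\Pi$ is its rank-one projector, then

$$
D_N/\lambda^N\to B=\langle\ell|\Pi|r\rangle. \tag{4.6}
$$

The convergence is exponential and locally uniform in a complex neighborhood, where $\lambda$ and $B$ are analytic. We call $B$ the surface amplitude.

Near $k=t=0$, the two eigenvalues $\lambda=\Lambda e^\omega$ and $\lambda|\alpha_1|^2=\Lambda e^{-\omega}$ dominate all others by a fixed factor. Their joint spectral projector and their product $\Lambda^2$ are analytic. The Cayley–Hamilton theorem on this two-dimensional space gives

$$
D_N=\Lambda^N\Big[u\cosh N\omega+v\,\frac{\sinh N\omega}\omega+O(e^{-bN})\Big] \tag{4.7}
$$

with $b>0$ and analytic $u(k,t)$, $v(k,t)$. This holds uniformly in a complex neighborhood of the origin, which we shrink until $|\omega|\le b/4$.

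The first two terms in the bracket can then sum to $O(e^{-bN})$ only if $u=v=0$. Hence $u$ and $v$ are unique. It follows that they are even in $k$ and real for real arguments, as $D_N$, $\Lambda$ and $\omega^2$ are.

### B. Absence of surface zero modes at $k\ne0$

*All zeros of $D_N(z)$ are real.* A related statement about zeros on the unit circle is due to Li [11].

To prove this, complete the $M=1$ cylinder to a toric graph with disc faces by adding edges of weight $\epsilon$. Replace the weights 1 by $1-\epsilon$. The resulting determinant $P_\epsilon(z,w)$ tends to $D_N(z)$ as $\epsilon\to0$, and $D_N(-1)>0$ by (4.1).

Suppose $D_N$ has a nonreal zero, and surround it by a small disc that avoids the real axis. For small $\epsilon$ and every $|w|=1$, $P_\epsilon(\cdot,w)$ has a fixed positive number of zeros in the disc. Their largest modulus is a continuous function on the circle $|w|=1$, so it takes some value $r_1$ twice. Together with the complex conjugate points, this gives four zeros on the torus $|z|=r_1$, $|w|=1$. That contradicts (K4).

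*The amplitude $B(k,0)$ is positive for $0<k<2\pi$.* The $M=1$ cylinder differs by a bounded number of edges from the torus with periods $\mathbf a_1,N\mathbf a_2$. Adding an edge multiplies the sum over all even subgraphs by a factor in $[1,2]$. On the torus, this sum $S$ obeys $S\le Q_{-+}+Q_{--}\le2S$.

By (4.1) and (4.2), therefore, $D_N(-1)\asymp\lambda(\pi)^N$, so that $B(\pi,0)>0$. In particular $B(\cdot,0)$ does not vanish identically. Since $D_N$ has no nonreal zeros, Hurwitz's theorem excludes zeros of $B$ at the remaining $k$.

By continuity, for any $\delta>0$, $\ln B$ is smooth on $\delta\le|k|\le\pi$, uniformly for small $t$.

### C. Free surfaces

It remains to determine $u$ and $v$. The key observation is that $D_N(1)^{1/2}$ is the twisted spin sum (2.5) on the $M=1$ cylinder.

For free surfaces all weights are bounded away from 1. Adding, removing or twisting an edge then changes (2.5) by a bounded factor. We may thus replace both surfaces by a periodic or antiperiodic closure. Adding the two closures gives, uniformly in $N$ and small $t$,

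$$
D_N(1)^{1/2}\asymp2(S_{00}-S_{10})=Q_{++}+Q_{+-}, \tag{4.8}
$$

where the right side refers to the torus with periods $\mathbf a_1,N\mathbf a_2$.

Equation (4.2) gives the moduli of these two terms. Their signs follow from (K3), applied to the enlarged cell, and from $Q_{+-}>0$. Up to factors $1+O(e^{-bN})$,

$$
Q_{++}=2\Lambda^{N/2}\sinh(Nm/2),\qquad Q_{+-}=2\Lambda^{N/2}\cosh(Nm/2).
$$

Consequently, for both signs of $t$,

$$
D_N(1)\asymp\Lambda^Ne^{Nm}. \tag{4.9}
$$

Compare this with (4.7) at $k=0$, where $\omega=|m|$.

- At $t=0$, the quantity $u+Nv$ must stay between positive constants. Hence $v(0,0)=0$ and $u_0=u(0,0)>0$.
- For $t<0$, the coefficient of $e^{N|m|}$ must vanish. Hence $v(0,t)=m\,u(0,t)$, and by analyticity this also holds for $t>0$.

Since $v-mu$ is even in $k$, we can write $v=mu+h^2g$ with $g$ analytic. Put $B'=\frac12(u-v/\omega)$, and note that $B=\frac12(u+v/\omega)$. Using $h^2=\omega^2-m^2$ we obtain the exact factorizations

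$$
B=\tfrac12\Big(1+\frac m\omega\Big)\big[u+(\omega-m)g\big],\qquad
B'=\tfrac12\Big(1-\frac m\omega\Big)\big[u-(\omega+m)g\big]. \tag{4.10}
$$

The surfaces enter only through the square brackets, which both tend to $u_0$ at the origin. Neither this argument nor Sec. IV B uses the connectedness of the film.

### D. Two fixed surfaces

The domain walls of a film with two fixed surfaces are the even subgraphs of a dual film. This dual film has free surfaces and weights $e^{-2\beta J_e}=x_e^*$. Thus

$$
Z^{++}\pm Z^{+-}=e^{\beta\sum_eJ_e}\,(S_0^*\pm S_1^*). \tag{4.11}
$$

By (K5), the dual lattice has the same $\alpha_i$, $\omega$ and $c$, while $Q_{++}$ changes sign. The determinant $D_N^*$ of the dual film therefore obeys (4.7) and (4.10) with $m\to-m$.

We also need the determinant $D_N^{++}$ of the original film. Put $s=2-z-z^{-1}$. Close the $M=1$ cylinder to a torus by one edge of weight $\epsilon$ between the frozen paths, give these paths the weight $1-\epsilon$, and apply (K5).

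As $\epsilon\to0$, the dual graph splits into the dual film and one noncontractible loop of weight 1. The determinant of that loop is $(1-z)(1-z^{-1})=s$. Hence $D_N^{++}=C_N\,s\,D_N^*$, with $C_N>0$ independent of $z$. Dividing by the value at $k=\pi$ and letting $N\to\infty$ gives

$$
B^{++}(k)=\text{const}\cdot s\,B^*(k) \tag{4.12}
$$

with a positive constant.

### E. Mixed surfaces

A twisted frozen path has zero weight, so $D_N^{+0}(1)=0$ for all $N$ and $t$. By uniqueness and evenness, $u=s\tilde u$ and $v=s\tilde v$ with $\tilde u,\tilde v$ analytic. By the maximum principle, the error in (4.7) is $O(se^{-bN})$. Thus

$$
B=\frac s{2\omega}(\tilde v+\omega\tilde u),\qquad B'=-\frac s{2\omega}(\tilde v-\omega\tilde u). \tag{4.13}
$$

We claim that $\tilde v(0,0)>0$. Introduce on each side an auxiliary surface of the opposite type. For the auxiliary fixed surface, let all cut edges end on a frozen line. This gives four films. Since $\Pi$ has rank one,

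$$
B^{+0}B^{0+}=B^{00}B^{++}. \tag{4.14}
$$

At $t=0$ and small real $k$, the right side is $\asymp k^2$ by (4.10) and (4.12). By (4.13), each factor on the left is $O(|k|)$, and it is $O(k^2)$ if its $\tilde v(0,0)$ vanishes. So $\tilde v(0,0)\ne0$, and it is positive because $B>0$.

### F. Uniform asymptotic form

Choose $\delta$ small and let $k$ be real with $|k|\le\delta$. For small $t$ and large $N$, the combination $B+B'e^{-2N\omega}$ is at least $\text{const}\cdot e^{-2N\omega}$ in the case (4.10). It is at least $\text{const}\cdot s$ in the case (4.13).

The error in (4.7) is therefore small relative to the main term. For all real $k$,

$$
D_N=\lambda^N\big(B+B'e^{-2N\omega}\big)\big[1+O(e^{-b'N})\big] \tag{4.15}
$$

with some $b'>0$, where the $B'$ term is omitted for $\delta<|k|\le\pi$. We also have

$$
|\partial_k^2\ln B|\le\text{const}/k^2. \tag{4.16}
$$

This follows from (4.10) and (4.13), using $\omega\ge c|k|/2$, $\partial_k\omega=O(1)$, $\partial_k^2\omega=O(1/\omega)$ and $\omega-|m|=h^2/(\omega+|m|)$.

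## V. Multiparameter universality of the bulk correlation lengths

The idea of reading decay rates from the zeros of $P$ at imaginary wave vectors appears in work on equilibrium crystal shapes [19]. We derive the relation for the spin correlation, on both sides of $T_c$, from films with $++$ BC.

### A. Spectrum of the film

Let $z_j$ be the zeros of $D_N^*$ in the unit disc. Order them so that $\varepsilon_j=-\ln|z_j|$ is nondecreasing. Then $D_N^*\propto\prod_j(1-z_jz)(1-z_j/z)$, and (4.1) and (4.11) give

$$
Z^{++}=C^M\sum_{|I|\ \rm even}\ \prod_{j\in I}z_j^M,\qquad
Z^{+-}=C^M\sum_{|I|\ \rm odd}\ \prod_{j\in I}z_j^M, \tag{5.1}
$$

with $C$ independent of $M$. By Sec. IV B, the zeros are real, and for large $N$ they avoid a fixed neighborhood of $-1$.

Fix a small $t\ne0$. Let $\kappa_0=(|m|/c)[1+O(t)]$ solve $\omega^2(i\kappa_0,t)=0$. Near the segment $k=i\varepsilon$, $|\varepsilon|<\kappa_0$, we have $\operatorname{Re}\omega>0$. There, by (4.7), the normalized determinant converges to $B^*$.

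By (4.10) with $m\to-m$, the function $B^*$ has no zero on this segment if $t<0$. If $t>0$, its only zero there is a double zero at $k=0$.

Just beyond $\kappa_0$, $\omega$ is imaginary and the bracket in (4.7) is real. At $N\omega=i\pi j$ it equals $(-1)^ju+O(e^{-bN})$. These sign changes produce arbitrarily many zeros that tend to $\kappa_0$ as $N\to\infty$. Hurwitz's theorem now gives

$$
(\varepsilon_1,\varepsilon_2)\to\begin{cases}(0,\kappa_0),&t>0,\\(\kappa_0,\kappa_0),&t<0.\end{cases} \tag{5.2}
$$

### B. Decay of correlations

Choose a simple noncontractible cycle in the dual of $\mathcal G/\mathbb Z\mathbf a_1$. Freeze to $+1$ all spins outside the region between two translates of this cycle that differ by $N\mathbf a_2$. This is a $++$ film. Each side of a simple dual cycle is connected, so the unfrozen spins form a connected graph for large $N$. Let $G_N$ be their truncated correlation.

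Conditioning on $\sigma_j$ and applying the FKG inequality [18] gives Graham's inequality [20],

$$
G_N(i,l)\ge\frac{G_N(i,j)G_N(j,l)}{G_N(j,j)}\ge G_N(i,j)G_N(j,l). \tag{5.3}
$$

It holds equally for $G$. Since $G_N>0$ for neighbors, it is positive for all pairs of unfrozen spins.

Group the spins into finite blocks along the film so that only adjacent blocks interact. The transfer matrix between blocks is positive, and (5.1) gives the traces of its powers. The slowest decay rate of covariances between block observables is therefore $\varepsilon_1+\varepsilon_2$ per period.

This rate is attained by the spins, by an argument of Lebowitz [20]. For a block observable $f$, both functions $C_f\sum_i\sigma_i\pm f$ are increasing when $C_f$ is large. FKG then gives

$$
|\operatorname{Cov}(f,f')|\le C_fC_{f'}\sum_{i,j}G_N(i,j),
$$

where $i$ and $j$ run over the two blocks. By (5.3), all these spin pairs decay at the same rate. So $G_N(o,o+n\mathbf a_1)$ decays at the rate $\varepsilon_1+\varepsilon_2$.

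Now let the films increase to the whole plane. By the GHS inequality [18], $G_N$ increases to $G$. By (5.3) and Fekete's lemma, the limit (2.2) and its analog for $G_N$ are infima over $n$. Interchanging the infima over $n$ and $N$ and using (5.2), we find

$$
\kappa(\mathbf a_1)=\kappa_0\quad(t>0),\qquad\kappa(\mathbf a_1)=2\kappa_0\quad(t<0). \tag{5.4}
$$

By (4.3),

$$
\kappa_0/|t|\to(H_{22}/\det H)^{1/2}=(\mathbf a_1\cdot\boldsymbol\Xi^{-1}\mathbf a_1)^{1/2}.
$$

Every primitive lattice vector can serve as $\mathbf a_1$. The function $\kappa$ is symmetric and homogeneous, and it is subadditive by (5.3), so it extends to a seminorm on the plane. Convex functions that converge on a dense set converge locally uniformly. The limit is a norm, so $\kappa$ is a norm for small $t\neq0$. This proves part (a).

## VI. Multiparameter universality in finite anisotropic systems

For $00$ BC, $Z$ equals $S_0+S_1$ times a factor whose logarithm has the form $M(c_1N+c_2)$. For $+0$ BC there is an additional factor $\frac12$, because a path of weight 1 admits both signs. For $+\pm$ BC we use (4.11). The extensive factors cancel in (2.3).

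### A. Films

By (4.1), the free energy per period contains the term $-\frac12\int\frac{dk}{2\pi}\ln D_N$. Insert (4.15). The integrals of $\ln\lambda$ and $\ln B$ belong to $f_b$ and $f_s$, because the remainder vanishes as $N\to\infty$ at fixed $t$. That remainder is

$$
|\mathbf a_1|f^{\rm ex}=-\int_0^\delta\frac{dk}{2\pi}\ln\Big(1+\frac{B'}Be^{-2N\omega}\Big)+O(e^{-b'N}). \tag{6.1}
$$

For $++$ BC the same formula holds with the dual amplitudes, since $0\le Z^{+-}\le Z^{++}$.

Set $y=cNk$. Then $N\omega\to R$, and (4.10) and (4.13) give

$$
\frac{B'}B\to\frac{R-\tilde x}{R+\tilde x}\ \ (00),\qquad
\frac{B'}B\to\frac{R+\tilde x}{R-\tilde x}\ \ (++),\qquad
\frac{B'}B\to-1\ \ (+0).
$$

The integrand is dominated by $\ln[1+\text{const}\cdot(1+y^{-2})e^{-y}]$ in the first two cases and by $-\ln(1-e^{-y/2})$ in the third. Since $cN|\mathbf a_1|=L_\perp/(\mathbf n\cdot\bar{\mathbf A}\mathbf n)$, the first limit in (3.6) follows.

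For $+-$ BC, (5.1) adds $\varepsilon_1$ to the free energy per period. At $k=y/(cN)$, the bracket in (4.7) for $D_N^*$ converges to a positive multiple of $\Delta(-\tilde x,y)$, locally uniformly in complex $y$. Hurwitz's theorem gives $cN\varepsilon_1\to\varepsilon(-\tilde x)$.

For the force, replace $N$ by $N\chi$ at fixed $t$ in the integral (6.1). The ratio $B'/B$ has a fixed sign, so the integral is convex or concave in $\chi$. Its convergence therefore implies that of its difference quotients at $\chi=1$.

For $+-$ BC we also need the difference quotient of $\varepsilon_1$. The zero $\varepsilon(\tilde x)$ is simple, because $\Delta(\tilde x,i\varepsilon)$ is the characteristic function of the Sturm–Liouville problem

$$
-\psi''+\tilde x^2\psi=\varepsilon^2\psi,\qquad\psi(0)=0,\qquad\psi'(1)+\tilde x\psi(1)=0.
$$

The corresponding rescaled zero of the two main terms of (4.7) is thus analytic in $\chi$ near 1, and it converges together with its derivative. The true zero differs from it by an exponentially small amount. This proves part (b).

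### B. Cylinders

Let $\sum_k$ run over $e^{iMk}=\theta$, and put $p=Mk$. We must find the limit of

$$
X_\theta=N\Big[\sum_k\ln\lambda-M\!\int\!\frac{dk}{2\pi}\ln\lambda\Big]
+\sum_k\Big[\ln\frac{D_N}{\lambda^N}-\langle\ln B\rangle_p\Big]. \tag{6.2}
$$

By (4.1), $e^{X_\theta/2}$ equals $S_0-\theta S_1$ with its bulk and surface parts removed.

*First term.* Poisson summation and two integrations by parts turn it into

$$
-\frac NM\sum_{j\ne0}\frac{\theta^j}{j^2}\int\frac{dk}{2\pi}\,e^{-ijMk}\,\partial_k^2\ln\lambda. \tag{6.3}
$$

For $|k|\le\delta$ we have $\ln\lambda=\ln\Lambda+\omega$. Hence $\partial_k^2\ln\lambda$ is the sum of $(\partial_kh)^2m^2/\omega^3$, restricted to $|k|\le\delta$, and a uniformly bounded remainder. At $t=0$ the first part is $2c$ times a Dirac measure.

The remainder converges almost everywhere as $t\to0$, hence in $L^1$. By the Riemann–Lebesgue lemma it does not contribute. In the first part, the substitution $h=|m|y$ gives the limit

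$$
c\int\frac{dy}{2\pi}\frac{e^{-ij|\mu|y}}{(1+y^2)^{3/2}}=\frac c\pi|j\mu|K_1(|j\mu|),
$$

where $K_1$ is the modified Bessel function. The integrals in (6.3) are uniformly bounded, so we may sum over $j$. The first term of (6.2) tends to

$$
-\frac{2\rho}\pi\sum_{j\ge1}\frac{\theta^j}j|\mu|K_1(j|\mu|)=2\rho I_\theta. \tag{6.4}
$$

*Second term.* By (4.15) and (4.16), its summands with $|p|\ge2\pi$ are $O(p^{-2})+O(e^{-b'N})$. We may therefore pass to the limit term by term. The averages adjacent to $p=0$ converge as well, because their singularities are at most logarithmic.

For $00$ BC, at fixed $p$,

$$
D_N/\lambda^N\to u_0e^{-\rho\Gamma_p}\Delta(\rho\mu,\rho p),\qquad B\to\tfrac12u_0(1+\mu/\Gamma_p).
$$

The nonuniversal constant $u_0$ cancels in each summand, and $e^{X_\theta/2}\to W_\theta(\mu,\rho)$. This gives $\mathcal Z^{00}$. Together with (4.11), it also gives $\mathcal Z^{+\pm}$.

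To take the logarithm for $+-$ BC we need $W_+<W_-$. The ratio $W_+/W_-$ is the limit of $Z^\eta/Z$ for free square-lattice cylinders. By (2.6), it is at most 1 and nonincreasing in $\rho$ at fixed $\mu$. By (3.2), it is analytic in $\rho>0$ and tends to zero as $\rho\to\infty$. It therefore cannot equal 1 at any $\rho>0$.

For $+0$ BC only $\theta=-1$ occurs. By (4.13), the summand tends to

$$
\ln\big(1-e^{-2\rho\Gamma_p}\big)+\ln(p^2/\Gamma_p)-\big\langle\ln(p^2/\Gamma)\big\rangle_p.
$$

The last two terms are summed by the identity

$$
\sum_{p\in\mathcal P_-}\big[\ln\Gamma_p^2-\langle\ln\Gamma^2\rangle_p\big]=2\ln\big(1+e^{-|\mu|}\big). \tag{6.5}
$$

To verify it, apply the same termwise limit to $\ln[2\cosh(\mu/M)-2\cos k]$. The sum of this function over $k$ is $\ln(2\cosh\mu+2)$, and $M$ times its mean is $|\mu|$.

Using (6.5) at $\mu$ and at $\mu=0$, we obtain $e^{X_-/2}\to2\mathcal Z^{+0}$. The factor 2 cancels the factor $\frac12$ noted above.

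### C. Parallelograms with periodic BC

By (2.4), the sum over all even subgraphs of the torus is $\frac12(Q_{--}+Q_{-+}+Q_{+-}-Q_{++})$. By (K1) and (4.2),

$$
|Q_{\theta\theta'}|=\prod_{e^{iMk}=\theta}\lambda^{N/2}\prod_i\big|1-\theta'e^{iM'k}\alpha_i^N\big|.
$$

The factors with $i\ge2$ or $|k|>\delta$ are exponentially close to 1. For the others, (4.3) and (4.4) give

$$
e^{iM'k}\alpha_1^N\to e^{-\rho\Gamma_p+i\tau_0p},
$$

with moduli that decay exponentially in $|p|$, uniformly in $M$. Equation (6.4) handles the product of the $\lambda^{N/2}$.

After the bulk part is removed, $|Q_{\theta\theta'}|$ thus tends to $Y_{\theta\theta'}$. The signs were fixed in Sec. II B. This gives $\mathcal Z^{\rm per}$ and completes the proof of the Theorem.

## VII. Comments

As a check, take the triangular lattice with bond vectors $\mathbf b_1=\mathbf a_1$, $\mathbf b_2=\mathbf a_2$ and $\mathbf b_3=\mathbf a_1+\mathbf a_2$. With $s_i=\sinh2\beta J_i$ and $c_i=\cosh2\beta J_i$,

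$$
P\propto c_1c_2c_3+s_1s_2s_3-\sum_is_i\cos(\mathbf q\cdot\mathbf b_i).
$$

Hence $\boldsymbol\Xi\propto\sum_is_i\mathbf b_i\mathbf b_i^{\sf T}$. At $T_c$, where $s_1s_2+s_2s_3+s_3s_1=1$, Eq. (3.6) gives $N|\mathbf a_1|f^{\rm ex}\to-(\pi/48)(s_2+s_3)$ for free BC. This agrees with Refs. [8,9].

For a general lattice, the critical Casimir amplitudes are $\mathbf n\cdot\bar{\mathbf A}\mathbf n$ times $-\pi/48$, $-\pi/48$, $\pi/24$ and $23\pi/48$ for $00$, $++$, $+0$ and $+-$ BC, respectively. Bulk thermodynamic amplitudes leave $\bar{\mathbf A}$ undetermined [1]. The critical forces in three films of different orientation determine it completely, without knowledge of the surface couplings.

The proof uses planarity and ferromagnetic couplings. It does not cover crossing bonds, three dimensions, or the triangular model with one negative coupling that Ref. [1] includes. The surfaces follow a fixed lattice direction and have no corners; corner terms are studied in Ref. [21]. In the bulk we have determined the correlation lengths, but not the full off-critical scaling function of $G$.

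## References

[1] V. Dohm, *Multiparameter universality and intrinsic diversity in weakly anisotropic bulk and confined systems*, arXiv:2311.02720.

[2] V. Dohm, Phys. Rev. E **97**, 062128 (2018); arXiv:2307.01799.

[3] V. Dohm and S. Wessel, Phys. Rev. Lett. **126**, 060601 (2021).

[4] V. Privman and M. E. Fisher, Phys. Rev. B **30**, 322 (1984).

[5] A. E. Ferdinand and M. E. Fisher, Phys. Rev. **185**, 832 (1969).

[6] R. Evans and J. Stecki, Phys. Rev. B **49**, 8842 (1994).

[7] H. Hobrecht and A. Hucht, *Anisotropic scaling of the two-dimensional Ising model I, II*, arXiv:1803.10155 and arXiv:1805.00369.

[8] J. O. Indekeu, M. P. Nightingale, and W. V. Wang, Phys. Rev. B **34**, 330 (1986).

[9] B. Kastening, *Universal anisotropic finite-size critical behavior of the two-dimensional Ising model on a strip and of d-dimensional models on films*, arXiv:1207.1314.

[10] D. Cimasoni and H. Duminil-Copin, *The critical temperature for the Ising model on planar doubly periodic graphs*, arXiv:1209.0951.

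[11] Z. Li, *Critical temperature of periodic Ising models*, arXiv:1008.3934; *Spectral curve of periodic Fisher graphs*, arXiv:1008.3936.

[12] R. W. Kenyon, N. Sun, and D. B. Wilson, *On the asymptotics of dimers on tori*, arXiv:1310.2603. That work expresses the critical torus parameter through the Hessian of the characteristic polynomial.

[13] D. Cimasoni, *The dimer and Ising models on Klein bottles*, arXiv:2010.11047.

[14] D. Chelkak, *Ising model and s-embeddings of planar graphs*, arXiv:2006.14559; R. Mahfouf, *Universality of Ising spin correlations on critical doubly-periodic graphs*, arXiv:2510.25019.

[15] D. Chelkak, K. Izyurov, and R. Mahfouf, *Universality of spin correlations in the Ising model on isoradial graphs*, arXiv:2104.12858.

[16] A. Giuliani and V. Mastropietro, Commun. Math. Phys. **324**, 179 (2013); OpenAI, *Conformal universality of bulk Ising correlations under weak interactions*, preprint (2026), github.com/openai/math.

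[17] R. Kenyon and A. Okounkov, Duke Math. J. **131**, 499 (2006); G. Mikhalkin and H. Rullgård, Int. Math. Res. Not. **2001**, 441.

[18] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, *ibid.* **22**, 89 (1971); R. B. Griffiths, C. A. Hurst, and S. Sherman, J. Math. Phys. **11**, 790 (1970). For ferromagnets, FKG states that increasing observables have nonnegative covariance. GHS states that truncated pair correlations do not increase when nonnegative fields are raised.

[19] M. Holzer, Phys. Rev. Lett. **64**, 653 (1990); Y. Akutsu and N. Akutsu, *ibid.* **64**, 1189 (1990).

[20] R. Graham, J. Stat. Phys. **29**, 177 (1982); J. L. Lebowitz, Commun. Math. Phys. **28**, 313 (1972).

[21] F. Kischel and S. Wessel, *Quantifying nonuniversal corner free-energy contributions in weakly-anisotropic two-dimensional critical systems*, arXiv:2403.10422.
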